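\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath}
\usepackage{jheppub}
\newcommand{\bsll}{$b \rightarrow s \ell^+ \ell^-$}
\newcommand{\bsmm}{$b \rightarrow s \mu^+ \mu^-$}

\title{\centering Plan B below the {\boldmath $Z$} pole:\\
A light {\boldmath $Z^\prime$} for lepton-universal {\boldmath \bsll} anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Data on \bsll\ transitions favour a shift of about $-1$ in the Wilson coefficient $C_9$, common to electrons and muons. In the anomaly-free `Plan B' models, LEP-2 and $B_s$ mixing together prevent a TeV-scale $Z^\prime$ from supplying this shift. We show that the same family of models can supply it when the $Z^\prime$ has a mass near 15 GeV. No new fields and no cancellation in $B_s$ mixing are needed. We bound the change in the LEP-2 di-lepton cross-sections by $0.15\%$ and confront the model with LHC searches and neutrino data. A $B_3-10L_e-10L_\mu+19L_\tau$ model then allows $|C_9^{(e)}|=|C_9^{(\mu)}|$ up to 1.06, where the same inputs restrict a heavy $Z^\prime$ to 0.78. In a reduced likelihood that can be evaluated by hand, it improves on the Plan B charge ratio by about six units of $\chi^2$ and on the best heavy charge ratio by about four. Anomaly cancellation forces a non-standard neutrino matter potential close to present sensitivity.}

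\begin{document}
\maketitle
\flushbottom

\section{Introduction \label{sec:intro}}

Branching ratios and angular distributions of \bsmm\ decays continue to differ from their Standard Model (SM) predictions. The lepton flavour universality (LFU) ratios $R_K$ and $R_{K^\ast}$, on the other hand, agree with the SM~\cite{RK,RKhigh}. Both facts are described by adding to the weak effective theory the terms
\begin{equation}
{\mathcal L}=-N\sum_{\ell} C_9^{(\ell)}(\bar s\gamma^\alpha P_L b)(\bar\ell\gamma_\alpha\ell)+H.c.,\qquad
N:=\frac{\alpha\,|V_{tb}V_{ts}^\ast|}{2\pi v^2}=8.11\times10^{-4}~\text{TeV}^{-2},
\label{wet}
\end{equation}
with $C_9^{(e)}\approx C_9^{(\mu)}\approx-1$~\cite{Alguero,AGH}. Here $v=246.22$ GeV, $\alpha=1/133$, and the overall sign comes from $V_{tb}V_{ts}^\ast=-0.0411$. Underestimated charm loops could mimic such a shift~\cite{AGH}. We shall assume that it is new physics.

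Allanach and Mullin~\cite{PlanB} identified a family of anomaly-free $U(1)_X$ models in which the ratio $\rho:=C_9^{(e)}/C_9^{(\mu)}$ is a ratio of charges. Their fit, for a 3 TeV $Z^\prime$, is best near $\rho=3/4$. They singled out $X=3B_3-L_e-2L_\mu$, which has $\rho=1/2$ and is now known as the Plan B Model. Its collider phenomenology has been studied in Ref.~\cite{ABB}. The latest fit improves on the SM by 55 or more units of $\chi^2$, along a valley in parameter space that is closed by $B_s$ mixing and LEP-2~\cite{AGH}. An electron coupling can also come from kinetic mixing, but that construction cannot give $\rho=1$ with non-zero $C_9$~\cite{Malaphoric}.

The obstacle to $\rho=1$ is well known. LEP-2 limits the lepton couplings of a heavy $Z^\prime$ and $B_s$ mixing limits its quark coupling, so their product is bounded~\cite{BDG,AS,Greljo}. Ref.~\cite{AS}, for instance, found $|C_9|<0.72$ for universal vector couplings and took LEP-2 to require a mass above 209 GeV. The bound can be evaded by cancelling the contribution to $B_s$ mixing, either with a tuned right-handed coupling~\cite{Crivellin,BS} or with a second $Z^\prime$~\cite{Tandem}.

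We shall instead remove the LEP-2 constraint, keeping the fields and the mixing ansatz of Ref.~\cite{PlanB}. A $Z^\prime$ with $m_B^2\ll M_{Z^\prime}^2\ll s$ acts as a contact interaction in $B$ decays, whereas at LEP-2 it only rescales photon exchange by a tiny amount. That light mediators escape contact-interaction limits is an old observation. Light $Z^\prime$ bosons have been considered for the \bsmm\ anomalies with muon couplings~\cite{AGPY,Bonilla,Sala,Bishara,LightZ} and with chiral charges~\cite{Prajapati}. Limits on leptophilic bosons between 10 and 100 GeV are collected in Ref.~\cite{GPZ}. What we add is an anomaly-free model in this mass range that reaches $C_9^{(e)}=C_9^{(\mu)}=-1$, together with the constraints that replace LEP-2. We are not aware of an earlier such model.

All numbers below follow from the displayed formulae and from published limits. We have not run a global fit or a detector simulation.

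In \S\ref{sec:ops} we relate $C_9$ to $B_s$ mixing at finite $Z^\prime$ mass and recover the bound for a heavy $Z^\prime$. The models are given in \S\ref{sec:models}. We treat LEP in \S\ref{sec:LEP}, and the LHC and neutrino experiments in \S\ref{sec:other}. In \S\ref{sec:fits} we compare the light and heavy regimes, before concluding in \S\ref{sec:conc}.

\section{Operator analysis \label{sec:ops}}

Consider a neutral vector boson of mass $M$ with real couplings
\begin{equation}
{\mathcal L}=Z^\prime_\alpha J^\alpha,\qquad
J^\alpha=g_{bs}\left(\bar s\gamma^\alpha P_Lb+H.c.\right)+\sum_\ell g_\ell\left(\bar\ell\gamma^\alpha\ell+\bar\nu_\ell\gamma^\alpha P_L\nu_\ell\right)+\ldots,
\label{J}
\end{equation}
where the dots contain no right-handed $b$--$s$ current. It is convenient to measure four-lepton amplitudes in units of the weak interaction, through
\begin{equation}
w_{\ell\ell^\prime}:=\frac{v^2g_\ell\, g_{\ell^\prime}}{M^2}.
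\end{equation}

\subsection{$Z^\prime$ exchange at finite mass}

Eliminating the $Z^\prime$ at tree level, without expanding in $1/M$, gives
\begin{equation}
{\mathcal L}_\text{eff}=-\frac12J^\alpha\frac{1}{M^2+\Box}J_\alpha+\frac{1}{2M^2}(\partial\cdot J)\frac{1}{M^2+\Box}(\partial\cdot J).
\label{Leff}
\end{equation}
The lepton currents are conserved, so only the first term contributes to \bsll. Comparing with (\ref{wet}),
\begin{equation}
C_9^{(\ell)}(q^2)=\frac{g_{bs}\,g_\ell}{N(M^2-q^2)},\qquad C_{10}^{(\ell)}=0.
\label{C9}
\end{equation}
When no argument is shown, $C_9^{(\ell)}$ denotes the value at $q^2=0$.

Both terms contribute to $B_s$ mixing. Neglecting $m_s$, we have $\partial_\alpha(\bar s\gamma^\alpha P_Lb)=-im_b\,\bar sP_Rb$. The $Z^\prime$ carries $q^2=m_b^2$ at leading power in the heavy quark expansion, and so
\begin{equation}
{\mathcal H}=\frac{g_{bs}^2}{2(M^2-m_b^2)}\left[(\bar s\gamma^\alpha P_Lb)^2+\frac{m_b^2}{M^2}(\bar sP_Rb)^2\right].
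\end{equation}
The matrix element of the second operator is $-\frac58(m_{B_s}/m_b)^2B_2/B_1$ times that of the first, and the bag parameters satisfy $B_2/B_1\simeq1$~\cite{HPQCD}. The usual contact result is therefore multiplied by
\begin{equation}
F=\frac{1-\frac58m_{B_s}^2/M^2}{1-m_b^2/M^2}.
\end{equation}
At $M=15$ GeV, varying $m_b$ in the denominator between 4.2 GeV and $m_{B_s}$ gives $F=1.03\pm0.03$. The two finite-mass effects thus nearly cancel.

Using the contact result of Ref.~\cite{DKL}, the relative shift in the mass difference is
\begin{equation}
\delta:=\frac{\Delta M_s}{\Delta M_s^\text{SM}}-1=\frac{\eta F\,v^2g_{bs}^2}{4R\,|V_{tb}V_{ts}^\ast|^2M^2},\qquad R=1.34\times10^{-3}.
\label{delta}
\end{equation}
The factor $\eta$ describes QCD running from $M$ to $m_b$. Below the top mass it is $[\alpha_s(M)/\alpha_s(m_b)]^{6/23}$, which equals 0.92 at 15 GeV. It falls to 0.79 at 1 TeV and to 0.74 at 10 TeV. Eliminating $g_{bs}$ between (\ref{C9}) and (\ref{delta}), the CKM elements cancel and
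\begin{equation}
\delta\; w_{e\mu}=\kappa\,\eta F\;C_9^{(e)}C_9^{(\mu)},\qquad
\kappa:=\frac1R\left(\frac{\alpha}{4\pi}\right)^2=2.67\times10^{-4}.
\label{sumrule}
\end{equation}
At fixed $C_9$, a small effect in $B_s$ mixing requires a large $w_{e\mu}$.

\subsection{The bound for a heavy $Z^\prime$}

The measured $\Delta M_s=17.765\pm0.006$ ps$^{-1}$ and the SM prediction $18.23\pm0.63$ ps$^{-1}$~\cite{ABLR} give
\begin{equation}
\delta=-0.025\pm0.034,\qquad\text{so that}\quad\delta<0.042
\label{deltaexp}
\end{equation}
at the 95\% confidence level (CL). The LEP-2 combination constrains a vector contact interaction in $e^+e^-\to\mu^+\mu^-$ by $\Lambda^->16.3$ TeV and $\Lambda^+>18.9$ TeV~\cite{LEP}. A heavy $Z^\prime$ with $g_eg_\mu>0$ interferes destructively, so
\begin{equation}
w_{e\mu}<\frac{4\pi v^2}{(16.3~\text{TeV})^2}=2.87\times10^{-3}.
\label{wLEP}
\end{equation}
With $F=1$ and $\eta\geq0.74$, (\ref{sumrule}) becomes
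\begin{equation}
\sqrt{C_9^{(e)}C_9^{(\mu)}}<0.78
\label{heavy}
\end{equation}
for any heavy $Z^\prime$ of the form (\ref{J}) with $M\leq10$ TeV. Raising $M$ to 50 TeV relaxes this by only 2\%.

This is the argument of Refs.~\cite{BDG,AS,Greljo} with our inputs. It is generous to the heavy $Z^\prime$, since it saturates both limits at once and uses only one LEP-2 channel. If all three charged leptons have the same coupling, the combined limit $\Lambda^->20.0$ TeV~\cite{LEP} replaces 0.78 by 0.64.

The step (\ref{wLEP}) is the only one that requires $M^2\gg s$. We now turn to models in which it fails.

\section{Models \label{sec:models}}

\subsection{Fermionic charges}

We use the SM fermions and three right-handed neutrinos, with the charges of Ref.~\cite{PlanB},
\begin{equation}
X=3B_3-X_eL_e-X_\mu L_\mu-X_\tau L_\tau,\qquad X_e+X_\mu+X_\tau=3.
\label{X}
\end{equation}
Every fermion has the same charge in its left- and right-handed components. The colour, gravitational, $X^2Y$ and $X^3$ anomalies therefore vanish. The $SU(2)^2X$ and $Y^2X$ anomalies are both proportional to $3-X_e-X_\mu-X_\tau$, and vanish too. The Higgs doublet is neutral. If $g$ is the gauge coupling, then $g_\ell=gX_\ell$ and $\rho=X_e/X_\mu$.

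For a heavy $Z^\prime$ the overall size of the lepton charges hardly matters to the fit. For a light one it matters a great deal. Taking $X_\mu\gg1$ suppresses production from quarks, and it makes $|X_\tau|$ large, which dilutes the branching ratio to muons. We choose $X_e=X_\mu=30$, that is
\begin{equation}
X=3\left(B_3-10L_e-10L_\mu+19L_\tau\right).
\label{model}
\end{equation}
The $Z^\prime$ coupling is then proportional to the identity in the $e$--$\mu$ sector, and the symmetry forbids mixing with the $\tau$. There is no tree-level charged lepton flavour violation.

\subsection{Mixing, mass and width}

As in Ref.~\cite{PlanB}, the left-handed down quarks mix through a single angle $\theta_{sb}$, the right-handed quarks do not mix, and the rest of the CKM matrix $V$ comes from the up sector. This gives $g_{bs}=g\sin\theta_{sb}\cos\theta_{sb}$, with no tree-level contribution to $K$ or $B_d$ mixing. Our benchmark is
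\begin{equation}
M=15~\text{GeV},\qquad g_e=g_\mu=0.005,\qquad\theta_{sb}=-0.227.
\label{bench}
\end{equation}
It follows that $g=1.67\times10^{-4}$ and $g_\tau=-0.0095$. Using (\ref{C9}) and (\ref{sumrule}) with $\eta F=0.95$,
\begin{equation}
C_9^{(e)}=C_9^{(\mu)}=-1.00,\qquad w_{e\mu}=6.74\times10^{-3},\qquad\delta=0.038.
\label{benchout}
\end{equation}
The propagator raises $|C_9|$ by 2\% at $q^2=4$ GeV$^2$ and by 8\% at 17 GeV$^2$, equally for electrons and muons.

The small mass comes from the small coupling, since the symmetry breaking scale is $M/g=90$ TeV. We assume that the symmetry breaking scalars and the right-handed neutrinos are too heavy to appear in $Z^\prime$ decays, and that these scalars do not mix with the Higgs boson. As for the Plan B Model, we do not construct the neutrino mass sector.

Decays to quarks make up less than $0.1\%$ of the width. Each lepton family contributes $\frac32g_\ell^2M/12\pi$, so
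\begin{equation}
\Gamma=84~\text{keV},\qquad B_{\mu\mu}=B_{ee}=0.119,\qquad B_{\tau\tau}=0.43,\qquad B_{\nu\nu}=\tfrac13.
\end{equation}
The $Z^\prime$ is narrow and decays promptly.

We set the kinetic mixing $\epsilon$ to zero at $\Lambda=M/g$. Its running is controlled by $\sum N_cQX=2-1+3=4$, where the three terms come from the top quark, the bottom quark and the leptons. The large lepton charges cancel in this sum by (\ref{X}). Hence
\begin{equation}
|\epsilon(M)|\lesssim\frac{4eg}{12\pi^2}\ln\frac{\Lambda^2}{M^2}=3\times10^{-5}.
\label{kin}
\end{equation}
The $\tau$ mass spoils the cancellation by about $6e|g_\tau|m_\tau^2/(12\pi^2M^2)=2\times10^{-6}$. Both effects are too small to matter below.

\section{LEP constraints \label{sec:LEP}}

The contact-operator expressions of Ref.~\cite{PlanB} do not apply here, and we must keep the propagator. Because the $Z^\prime$ has vector couplings, its exchange has the helicity structure of photon exchange. Its whole tree-level effect is the replacement
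\begin{equation}
\frac{e^2}{q^2}\;\longrightarrow\;\frac{e^2}{q^2}\left[1+\xi_\ell(q^2)\right],\qquad
\xi_\ell(q^2):=\frac{g_eg_\ell}{e^2}\,\frac{q^2}{q^2-M^2}.
\label{xi}
\end{equation}
Compared with a heavy boson with the same $w_{e\ell}$, the amplitude is smaller by $M^2/|q^2-M^2|$. This is $0.6\%$ at $q^2=(200~\text{GeV})^2$.

We turn this into a bound on cross-sections as follows. A differential cross-section $d\sigma$ is a positively weighted sum of squared helicity amplitudes. Suppose that each amplitude changes by at most $\xi$ times the modulus of its photon part. The Cauchy--Schwarz inequality then gives
\begin{equation}
|d\sigma-d\sigma_\text{SM}|\leq2\xi\sqrt{d\sigma_\gamma\,d\sigma_\text{SM}}+\xi^2d\sigma_\gamma,
\label{CS}
\end{equation}
where $d\sigma_\gamma$ is the pure QED result.

\subsection{Di-muon and di-tau final states}

For $\sqrt s\geq130$ GeV and $e^2\geq0.095$, the benchmark has $\xi_\mu\leq2.7\times10^{-4}$ and $|\xi_\tau|\leq5.1\times10^{-4}$. Above the $Z$ pole, the $\gamma$--$Z$ interference in the total cross-section is a positive multiple of the square of the vector coupling. Thus $\sigma_\text{SM}\geq\sigma_\gamma$. Integrating (\ref{CS}) and applying the Cauchy--Schwarz inequality again,
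\begin{equation}
\frac{1}{\sigma_\text{SM}}\int|d\sigma-d\sigma_\text{SM}|\leq2|\xi_\ell|+\xi_\ell^2<
\begin{cases}6\times10^{-4},&\ell=\mu,\\ 1.1\times10^{-3},&\ell=\tau.\end{cases}
\end{equation}
This bounds the change in the total cross-section and in the forward--backward difference. Radiative return to the $Z^\prime$ is removed by the cut $\sqrt{s^\prime/s}>0.85$ of Ref.~\cite{LEP}.

\subsection{Bhabha scattering}

The data have $\sqrt s\geq189$ GeV and $|\cos\theta|\leq0.9$. In terms of helicity amplitudes,
\begin{equation}
\frac{d\sigma}{d\cos\theta}\propto u^2\left(|A_{LL}|^2+|A_{RR}|^2\right)+2s^2|A_t|^2+2t^2|A_s|^2.
\end{equation}
The photon parts of $A_{LL,RR}$, $A_t$ and $A_s$ are $e^2(1/s+1/t)$, $e^2/t$ and $e^2/s$, respectively. The ratios of the $Z^\prime$ parts to these are
\begin{equation}
\xi_e(s)\,\frac{t}{t-M^2}\,\frac{u+2M^2}{u},\qquad\xi_e(t),\qquad\xi_e(s).
\end{equation}
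Since $t<0$ and $-u\geq0.05s>2M^2$, all three have modulus at most $\xi_e(s)\leq2.7\times10^{-4}$.

It remains to bound $d\sigma_\gamma/d\sigma_\text{SM}$. The product of the left- and right-handed $Z$ couplings is $-0.35e^2$. The SM value of $|A_t|$ is therefore at least $0.65$ times its photon part, and that of $|A_s|$ at least $1-0.35s/(s-M_Z^2)\geq0.54$ times its photon part. In QED these two amplitudes supply at least half of the cross-section, because
\begin{equation}
u^2\left(\frac1s+\frac1t\right)^2=\frac{u^4}{s^2t^2}\leq\frac{s^2}{t^2}.
\end{equation}
Hence $\sqrt{d\sigma_\gamma/d\sigma_\text{SM}}\leq\sqrt2/0.54$. By (\ref{CS}), no bin changes by more than $0.15\%$.

The LEP-2 uncertainties are at the per cent level or larger. The di-lepton measurements used in Ref.~\cite{PlanB} therefore cannot distinguish the benchmark from the SM.

\subsection{On-shell production and lower energies}

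For $M^2\ll s$ and a photon with $|\cos\theta|<c$, the single-photon cross-section is
\begin{equation}
\sigma(e^+e^-\to\gamma Z^\prime)B_{\nu\nu}=\frac{\alpha g_e^2}{s}\left[\ln\frac{1+c}{1-c}-c\right]B_{\nu\nu}.
\end{equation}
This is 1.9 fb for $\sqrt s=200$ GeV and $c=0.97$, or about one event per LEP-2 experiment before efficiencies. On the $Z$ pole, vertex corrections are of order $g_\tau^2/8\pi^2\approx10^{-6}$.

At lower energies, radiative return gives
\begin{equation}
\sigma=\frac{\alpha g_e^2}{s}\left(\ln\frac{s}{m_e^2}-1\right)\frac{1+(1-x)^2}{x},\qquad x=1-\frac{M^2}{s}.
\end{equation}
At the PEP energy of 29 GeV this is 2.6 pb. Before acollinearity cuts, it adds $0.3\%$ to the di-muon rate and $1.1\%$ to the di-tau rate, below the few per cent precision of those measurements. The BaBar resonance search ends at 10.2 GeV~\cite{BaBar}. Off-shell exchange changes di-lepton rates at the $B$ factories by $0.1\%$ or less, by (\ref{xi}).

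\section{LHC and neutrino constraints \label{sec:other}}

\subsection{Multi-muon searches}

The $Z^\prime$ can be radiated from a muon or a muon neutrino in $Z$ and $W$ decays. The resulting signals are proportional to $g_\mu^2B_{\mu\mu}$, and have the same kinematics as in the $L_\mu-L_\tau$ model, where $B_{\mu\mu}=1/3$. The equivalent $L_\mu-L_\tau$ coupling is
\begin{equation}
g_\text{eq}=g_\mu\sqrt{3B_{\mu\mu}}=2.98\times10^{-3}.
\end{equation}
In the four-muon channel, CMS excludes couplings above 0.004--0.3~\cite{CMS4mu} and ATLAS excludes couplings above 0.003--0.2~\cite{ATLAS4mu}, depending on the mass. The strongest limits are at the light end of the search range, near 5 GeV. We chose $g_\mu$ so that $g_\text{eq}$ is below even these. Adding the three-muon channel improves the ATLAS limit mainly at high mass~\cite{ATLAS3mu}.

\subsection{Inclusive di-muon resonances}

We translate dark photon limits by comparing rates, in the manner of Ref.~\cite{Ilten}. Let $L_{qq^\prime}$ be the parton luminosities at a given rapidity. At leading order, dark photon production is proportional to
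\begin{equation}
\epsilon^2e^2\left[\tfrac49(L_{uu}+L_{cc})+\tfrac19(L_{dd}+L_{ss}+L_{bb})\right]\geq\epsilon^2e^2\,\frac{6L_{ss}+5L_{bb}}{9}.
\end{equation}
Here we use only the ordering $L_{uu},L_{dd}\geq L_{ss}\geq L_{sb}\geq L_{bb}$ and $L_{cc}\geq L_{bb}$.

Our $Z^\prime$ couples with strength $g$ to $b_R$ and to one combination of $b_L$ and $s_L$. Its production rate is at most $g^2[(1-a)L_{bb}+aL_{ss}]$, with $a=\sin^2\theta_{sb}$, apart from a charm term of weight about $2\times10^{-3}$. Now
\begin{equation}
6L_{ss}+5L_{bb}-11\left[(1-a)L_{bb}+aL_{ss}\right]=(6-11a)(L_{ss}-L_{bb})\geq0.
\end{equation}
A dark photon of this mass has a di-muon branching ratio of at least 0.14. The benchmark signal is therefore no larger than that of a dark photon with
\begin{equation}
\epsilon_\text{eq}^2=\frac{9}{11}\,\frac{g^2}{e^2}\,\frac{B_{\mu\mu}}{0.14}=2\times10^{-7}.
\label{epseq}
\end{equation}
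The CMS and LHCb limits near 15 GeV are of order $10^{-6}$~\cite{CMSdark,LHCbdark}.

Eq.~(\ref{epseq}) takes no credit for the strong suppression of the bottom quark density at this scale, which leaves a further margin for higher-order differences in acceptance. We have not recast $b$-tagged selections. At fixed $g_\mu$ and $C_9$, the bottom-initiated rate falls approximately as $1/X_\mu^2$.

\subsection{Neutrinos}

Neutrino experiments have $|q^2|\ll M^2$ and see the full contact interaction,
\begin{equation}
{\mathcal L}=-\frac{w_{e\ell}}{v^2}(\bar\nu_\ell\gamma^\alpha P_L\nu_\ell)(\bar e\gamma_\alpha e).
\end{equation}
In $\nu_\mu e$ scattering, this shifts $g_V^{\nu e}$ by $w_{e\mu}=0.007$. The world average is $-0.040\pm0.015$ and the SM value is $-0.040$~\cite{PDG}. The trident cross-section is proportional to $1+(1+4\sin^2\theta_W+2w_{\mu\mu})^2$ and rises by $1.1\%$. Its measured ratio to the SM is $0.82\pm0.28$~\cite{CCFR}.

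The interaction also adds $\varepsilon_{\ell\ell}=w_{e\ell}$ to the matter potential, in units of the SM charged current term (see Ref.~\cite{Heeck} for such effects in $U(1)$ models). By (\ref{X}),
\begin{equation}
\varepsilon_{\tau\tau}-\varepsilon_{\mu\mu}=-\left(2+\rho-\frac{3}{X_\mu}\right)w_{e\mu}=-0.0195.
\label{NSI}
\end{equation}
IceCube allows $[-0.041,0.042]$ at 90\% CL~\cite{IceCube}. The global oscillation analysis of Ref.~\cite{Coloma} is tighter, with the lower end of its 90\% interval near $-0.02$. This is the most restrictive of the constraints that replace LEP-2, and it is why we do not take $w_{e\mu}$ larger.

\subsection{Other observables}

The up quark couplings are $g\,n_in_j^\ast$, where $n=V(0,-\sin\theta_{sb},\cos\theta_{sb})^T$. For the benchmark, $n_1=0.052-0.003i$ and $n_2=0.26$. The left-handed $D$ mixing operator then has a coefficient of modulus $g^2|n_1n_2|^2/2M^2=1.1\times10^{-8}$ TeV$^{-2}$, with an imaginary part of $1.4\times10^{-9}$ TeV$^{-2}$. The limits of Ref.~\cite{INP} on the real and imaginary parts are $5.6\times10^{-7}$ and $1.0\times10^{-7}$ TeV$^{-2}$, so an order of magnitude improvement would still leave the model unaffected.

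The $b\to s\nu\bar\nu$ coefficient $C_L^\text{SM}=-6.35$~\cite{BGNS} shifts by $C_9^{(\ell)}/2$ for each flavour. The three shifts $(-0.5,-0.5,0.95)$ raise the summed rate by 2\%. The muon anomalous magnetic moment changes by $w_{\mu\mu}m_\mu^2/(12\pi^2v^2)=1\times10^{-11}$. Finally, $B_s\to\mu^+\mu^-$ is unchanged because $C_{10}=0$.

\section{Fits \label{sec:fits}}

None of the constraints in \S\ref{sec:LEP} and \S\ref{sec:other} depends appreciably on $\theta_{sb}$. We may thus vary $C_9$ at fixed $w_{e\mu}$ until (\ref{deltaexp}) is saturated. From (\ref{sumrule}), the model (\ref{model}) allows
\begin{equation}
|C_9^{(e)}|=|C_9^{(\mu)}|\leq\sqrt{\frac{0.042\times6.74\times10^{-3}}{2.67\times10^{-4}\times0.95}}=1.06.
\label{light}
\end{equation}
This is our main result, and it should be compared with (\ref{heavy}). The allowed product $C_9^{(e)}C_9^{(\mu)}$ is larger by a factor of 1.8. That factor is independent of the limit adopted for $\delta$, and hence of the choice of $|V_{cb}|$ in the SM prediction.

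If one uses only the IceCube limit on the matter potential, one can go further. Lowering $M$ to 12.5 GeV at the same $g_\mu$ gives $\varepsilon_{\tau\tau}-\varepsilon_{\mu\mu}=-0.028$ and raises (\ref{light}) to 1.25.

\subsection{A reduced likelihood}

To estimate the gain in fit quality, we fix $C_9^{(\mu)}=-1$ in every model. The \bsmm\ predictions are then common to all of them, up to the propagator factor in (\ref{C9}), whose effect on the fit we neglect. We keep four Gaussian terms, each measured relative to its SM value.
\begin{itemize}
\item For $B_s$ mixing we use (\ref{deltaexp}).
\item For LEP-2 we use $w_{e\mu}=(0.56\pm1.26)\times10^{-3}$ when the $Z^\prime$ is heavy. Integrated over each sign separately, as in Ref.~\cite{LEP}, this Gaussian reproduces both di-muon limits $\Lambda^\pm$. For the light $Z^\prime$ the term is negligible by \S\ref{sec:LEP}.
\item For LFU we average the LHCb measurements of $R_K$ in three bins, $0.994\pm0.086$, $0.949\pm0.047$ and $1.08\pm0.10$~\cite{RK,RKhigh}, to obtain $0.977\pm0.038$. We compare this with
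\begin{equation}
R_K\simeq\frac{(3.9+C_9^{(\mu)})^2+4.2^2}{(3.9+C_9^{(e)})^2+4.2^2},
\end{equation}
in which 3.9 and 4.2 approximate the magnitudes of the effective vector and axial SM coefficients.
\item For neutrinos we use widths of 0.015 for $g_V^{\nu e}$ and 0.025 for $\varepsilon_{\tau\tau}-\varepsilon_{\mu\mu}$, the latter from IceCube. We charge this term only to the light model.
\end{itemize}
For a heavy $Z^\prime$ we take the most favourable value $\eta=0.74$, so that $\delta=1.98\times10^{-4}\rho/w_{e\mu}$, and we minimise over $w_{e\mu}$. The results are in Table~\ref{tab:fit}.

\begin{table}
\begin{center}
\begin{tabular}{|lc|ccc|cccc|}\hline
&$\rho$&$10^3w_{e\mu}$&$\delta$&$R_K$&$B_s$ + LEP-2&LFU&$\nu$&total\\ \hline
heavy&0.25&1.7&0.029&0.841&2.6&12.4&--&15.0\\
heavy (Plan B)&0.5&2.3&0.043&0.892&5.2&4.6&--&9.8\\
heavy&0.75&2.7&0.055&0.945&7.7&0.3&--&8.0\\
heavy&0.9&2.9&0.061&0.978&9.2&$-0.4$&--&8.8\\
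heavy&1&3.1&0.064&1&10.1&0&--&10.1\\ \hline
light, eq.~(\ref{bench})&1&6.7&0.038&1&2.9&0&0.8&3.7\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab:fit}The cost of obtaining $C_9^{(\mu)}=-1$. The last four columns are contributions to $\chi^2-\chi^2_\text{SM}$ in the reduced likelihood, so smaller is better. The much larger improvement from the \bsmm\ data is common to all rows and is not included.}
\end{table}

The heavy models do best near $\rho=3/4$. This agrees with the optimum of the full fit in Ref.~\cite{PlanB}, which is a useful check of the approximation.

\subsection{$B_3-10L_e-10L_\mu+19L_\tau$}

The light model improves on the Plan B charge ratio by 6.1 units of $\chi^2$ and on the best heavy ratio by 4.3. It has a smaller shift in $\Delta M_s$ than either, while leaving LEP-2 and $R_K$ at their SM values. Without the neutrino term, which is not among the data sets of Ref.~\cite{PlanB}, the gains are 6.9 and 5.1.

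These differences are estimates, and they depend on the inputs. If the width of the matter potential term is reduced so that its 90\% boundary lies at $-0.02$, the light total becomes 5.6. If instead $C_9^{(\mu)}$ is allowed to float with the illustrative constraint $-1\pm0.14$, the best heavy and light totals become about 6.8 and 3.4. The light model remains the better one in both cases. Bhabha scattering, $R_{K^\ast}$ and the $q^2$ dependence of $C_9$ would all enter a full fit.

The model cannot hide from both $B_s$ mixing and neutrino oscillations. Combining (\ref{sumrule}) with (\ref{NSI}) gives
\begin{equation}
\delta\times(\varepsilon_{\tau\tau}-\varepsilon_{\mu\mu})=-7.4\times10^{-4}\,C_9^{(e)}C_9^{(\mu)}.
\label{pred}
\end{equation}
For $C_9=-1$, the limit (\ref{deltaexp}) requires $\varepsilon_{\tau\tau}-\varepsilon_{\mu\mu}<-0.017$.

\section{Conclusion \label{sec:conc}}

A heavy $Z^\prime$ with a left-handed $b$--$s$ coupling cannot give $C_9^{(e)}=C_9^{(\mu)}=-1$ while respecting LEP-2 and the $B_s$ mixing limit (\ref{deltaexp}). We have shown that the anomaly-free family of Ref.~\cite{PlanB} can do so at $M_{Z^\prime}\approx15$ GeV, provided that the lepton charges are large compared with the quark charge. The LEP-2 di-lepton cross-sections then change by less than $0.15\%$, and the largest allowed universal shift rises from 0.78 to 1.06.

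The price is a set of large charges, a residual $1.8\sigma$ pull in $\Delta M_s$, and a matter potential near the present limit. The improvement in $\chi^2$ is moderate and has been obtained only in a reduced likelihood. A global fit that includes the propagator in (\ref{C9}) would settle its size.

The light and heavy regimes make different predictions. The Plan B Model has $R_K\approx0.89$ for $C_9^{(\mu)}=-1$. The light model has $R_K=1$, a narrow peak in multi-lepton decays of the $W$ and $Z$, and the matter effect (\ref{pred}). The last of these makes the forthcoming IceCube DeepCore analysis of non-standard interactions~\cite{Jain} a test of this explanation of the \bsll\ anomalies.

\end{document}
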